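# Undecidability and Optimal Architectures for LQG Problems on Chains and Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Convex LQG problems with information constraints have finite dimensional optimal controllers when there are finitely many players. This paper asks whether exact solutions exist for an unbounded array of identical agents, the setting in which scalability is usually studied. For one-directional or finite-speed communication they do not: it is undecidable whether a prescribed LQG cost can be achieved, and undecidable whether the optimal controller has finite order. The problems involved are strongly convex, and their agents are stable and dynamically decoupled. The result holds for every translation invariant network with finitely many links per agent, except those of bounded latency, for which the optimal order is always finite. Outside that class, the number of states per agent needed to come within $\varepsilon$ of the optimum grows like $\log(1/\varepsilon)$ in the worst case.

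## Nomenclature

- $\mathbb N=\{0,1,2,\dots\}$, and $\mathbb T$ is the unit circle with normalized measure.
- $\mathbf G(z,\lambda)=\sum_{v,t}G_{v,t}z^v\lambda^t$ is a convolution system on $\mathbb Z^d\times\mathbb Z$, with spatial shift $z\in\mathbb T^d$ and unit delay $\lambda$. Its *support* is $\{(v,t):G_{v,t}\ne0\}$, and $\|\mathbf G\|^2=\sum\|G_{v,t}\|_F^2$. The operator $P_\Sigma$ deletes the coefficients outside $\Sigma$.
- The *order* of $\mathbf G$ is the supremum over $z\in\mathbb T^d$ of the McMillan degree of $\mathbf G(z,\cdot)$. An irrational function has infinite degree. A spatially invariant realization with $k$ states per agent has order at most $k$.
- $\mathrm{col}\{\cdot\}$ stacks its arguments, and $|x|_Y^2=x^TYx$.

## I. Introduction

Partial nestedness [10] and quadratic invariance [16] identify distributed control problems that are convex. Much effort has gone into turning this convexity into explicit controllers. State space solutions are known for state feedback over posets [18], for two players [12], and for finite networks with delays [11]. Tanaka and Parrilo [20] solved the $N$-player triangular problem, subject to the nonsingularity of a linear system. Their controller contains $N$ estimates of the entire state, so a string of $N$ identical agents receives a number of states proportional to $N^2$. One would like an exact solution whose size per agent is independent of $N$. This leads to the following problem on an infinite array.

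An agent sits at each point of $\mathbb Z^d$. A *network* is a finite set of *links* $(v,\tau)\in\mathbb Z^d\times\mathbb N$. A link means that every agent $i$ forwards what it knows to agent $i+v$ with delay $\tau$. We always count $(0,1)$, which represents memory, as a link. Let $\Sigma$ be the set of finite sums of links, including $0$. For $d=1$ there are three standard examples:

- the link $(1,0)$ gives the triangular constraint $\Sigma=\mathbb N^2$;
- the links $(\pm1,1)$ give the cone causal constraint $|v|\le t$;
- the links $(\pm1,0)$ give centralized control.

The plant maps the disturbance and control $\mathrm{col}\{w,u\}$ to the performance output and measurement $\mathrm{col}\{\zeta,y\}$ through

$$
\begin{bmatrix}\mathbf G_{11}&\mathbf G_{12}\\ \mathbf G_{21}&\mathbf G_{22}\end{bmatrix}
=\begin{bmatrix}D&H\\V&0\end{bmatrix}
+\lambda\begin{bmatrix}F\\C\end{bmatrix}(I-\lambda A)^{-1}\begin{bmatrix}W&B\end{bmatrix}.
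$$

All eight matrices are Laurent polynomials in $z$ with real coefficients.

**Problem 1.** Minimize the cost per agent
$$J(\mathbf K)=\|\mathbf G_{11}+\mathbf G_{12}\mathbf Q\mathbf G_{21}\|^2,\qquad \mathbf Q=\mathbf K(I-\mathbf G_{22}\mathbf K)^{-1},$$
over controllers $\mathbf K$ supported in $\Sigma$ that are stabilizing, in the sense that $\mathbf Q$ has absolutely summable coefficients.

**Assumption 1.**

1. $A(z)$ has spectral radius less than one for every $z\in\mathbb T^d$.
2. $\lambda A$, $\lambda B$ and $C$ are supported in $\Sigma$.
3. On $\mathbb T^{d+1}$, $\mathbf G_{12}$ has full column rank and $\mathbf G_{21}$ has full row rank.

Since $\Sigma$ is closed under addition and supports $\mathbf G_{22}$, it supports $\mathbf K$ exactly when it supports $\mathbf Q$. Problem 1 is therefore a strongly convex least squares problem in $\mathbf Q$. It has a unique solution $\mathbf K_{opt}$, with cost $J_{opt}$ (Section IV-A).

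The centralized problem is solved by Riccati equations parametrized by $z$ [2]. Convexity under finite communication speed was established in [21], [3], and relaxations were developed in [21], [6]. The formula in [15] applies when the outer factor is itself cone causal. No general exact solution has been found. Exponential decay estimates [19], [22] give upper bounds on the range and memory needed to approximate centralized controllers. Many nonconvex control problems are known to be intractable [4]. We show that the convex Problem 1 is undecidable, and we classify the networks on which its solution always has finite order.

## II. Summary of the result

**Definition 1.** A network has *bounded latency* if there is a $\bar\tau$ such that $(v,t)\in\Sigma$ implies $(v,\bar\tau)\in\Sigma$ and $(-v,\bar\tau)\in\Sigma$.

In such a network, two agents that communicate at all hear from each other within a fixed time. The triangular and cone causal networks do not have bounded latency.

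**Theorem 1.** *Fix a network that does not have bounded latency. From any Turing machine one can compute a plant with rational coefficients, satisfying Assumption 1, with the following properties.*

1. *If the machine halts, then $J_{opt}<1$ and $\mathbf K_{opt}$ has finite support.*
2. *If it does not halt, then $J_{opt}=1$ and $\mathbf K_{opt}(z,\cdot)$ is irrational for every $z\in\mathbb T^d$.*

*A variant of the construction gives $J_{opt}>1$ in the first case. Hence it is undecidable whether $J_{opt}<1$, whether $J_{opt}\le1$, and whether $\mathbf K_{opt}$ has finite order.*

In these plants $A,B,C,V,W$ do not depend on $z$, the matrix $A$ is nilpotent, and each agent measures its own scalar disturbance. Agents are coupled only through the cost, and only across at most five links.

The hypothesis on the network is sharp.

**Theorem 2.** *If the network has bounded latency, then $\mathbf K_{opt}$ has finite order for every plant satisfying Assumption 1. If also $d=1$, an algorithm compares $J_{opt}$ with any rational number, given a plant with rational coefficients.*

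Thus on a chain, decidability, finite optimal order and bounded latency are equivalent properties of the network. The next theorem describes what can be achieved approximately.

**Theorem 3.** *For every network and every plant satisfying Assumption 1, controllers of order $O(\log(1/\varepsilon))$ achieve $J\le J_{opt}+\varepsilon$. For every network without bounded latency, there is such a plant with scalar $u$ and $y$ for which order $\Omega(\log(1/\varepsilon))$ is necessary.*

These results have consequences for the finite, continuous time problem of [20]. A *homogeneous string* is a family of instances of that problem, one for each $N$, of the following form. The matrices $A,B,C,V,W$ repeat a fixed diagonal block, and the block columns of $F$ and of $H$ are successive shifts of a fixed column. Let $J_N$ be the optimal squared $H_2$ norm.

**Corollary 1.** *Consider homogeneous strings that satisfy Assumption 1 of [20].*

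1. *Given rational data, it is undecidable whether $J_N<N/2$ for some $N$.*
2. *There is a string with one control and one measurement per agent for which the least order of a triangular controller with cost at most $J_N+\varepsilon N$ is $\Theta(N\log(1/\varepsilon))$, for all small $\varepsilon$ and all $N\ge N_0(\varepsilon)$.*

To prove Theorem 1, we find a quadrant inside $\Sigma$ and make the optimal impulse response travel back and forth between its two walls, executing a counter machine. The prime power encoding is Minsky's [13], and counter machines have been simulated by walks in an orthant in [8].

The main difficulty is the threshold. The walls are constraints in a convex problem, so every encounter with a wall raises the cost. A direct simulation therefore has an optimal cost that depends on the whole run. Section III removes this dependence exactly.

## III. Construction of the Plant

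The quadrant is supplied by the following fact, proved in Appendix A.

**Proposition 1.** *A network without bounded latency has linearly independent links $g_1=(v_1,\tau_1)$ and $g_2=(v_2,\tau_2)$, with $\tau_2\ge1$, such that*
$$\Sigma\cap(\mathbb Zg_1+\mathbb Zg_2)=\mathbb Ng_1+\mathbb Ng_2 .$$

We write $p_i=z^{v_i}\lambda^{\tau_i}$ and identify $c_1g_1+c_2g_2$ with $c\in\mathbb N^2$. The set $\{c_i=0\}$ is called *wall $i$*. The plant is built in three steps.

### A. Step 1: A chain whose minimum is independent of its lengths

Call a sequence of positive integers $\ell_0,\ell_1,\dots$ *regular* if $\ell_0=\dots=\ell_3=1$ and every ratio $\ell_{k+1}/\ell_k$ belongs to $\{1,2,3,5,\frac12,\frac13,\frac15\}$.

*Pass* $k$ is a row of $\ell_k$ sites carrying unknowns $u_k(0),\dots,u_k(\ell_k-1)\in\mathbb R^{30}$. We put $u_k(-1)=u_k(\ell_k)=0$. For $k\ge1$, passes $k-1$ and $k$ meet at *junction* $k$, with junction vector
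$$\xi_k=\mathrm{col}\{u_{k-1}(\ell_{k-1}-1),\,u_k(0)\}.$$
For diagonal matrices $0\prec r_k\prec I$, let $Y_k=(I-r_k^4)^{-1}$ and

$$
E(u)=\sum_{k\ge0}\sum_{i=0}^{\ell_k}\big|u_k(i)-r_k^2u_k(i-1)-\mathbb 1_{\{k=i=0\}}\,\kappa\big|^2_{Y_k}+\sum_{k\ge1}|\xi_k|^2_{\Theta_k}. \tag{1}
$$

**Proposition 2.** *One can choose*

- *rational $r_k$ depending only on the ratios $(\ell_k:\dots:\ell_{k+3})$,*
- *rational $\Theta_k\succ0$ depending only on $(\ell_{k-1}:\dots:\ell_{k+3})$,*
- *a fixed rational vector $\kappa$ and a fixed rational number $\gamma>0$,*

*so that for every regular sequence the minimum of $E$ over square summable $u$ equals $\gamma$. The minimizer is unique and has $\xi_k\ne0$ for all $k\ge1$.*

*Proof.* We prescribe the minimizer and then choose $\Theta_k$ to make it stationary. The method is in the spirit of realization arguments in interpolation theory [1].

*Levels.* Put $e_0=0$ and $e_{j+1}=e_j+5\ell_j$, and define blocks of *levels*
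$$\mathcal B_j=\{e_j+i\ell_j:0\le i\le4\}.$$
For $\sigma\in\mathcal B_j$ with $j\ge1$, let $\delta=\max(\ell_{j-1},\ell_j)$ if $\sigma=e_j$, and $\delta=\ell_j$ otherwise. Put $\sigma^\pm=\sigma\pm\delta$. When $\sigma=e_j$, both $\delta/\ell_{j-1}$ and $\delta/\ell_j$ are integers between 1 and 5. So in all cases
$$\sigma^\pm\in\mathcal B_{j-1}\cup\mathcal B_j\cup\mathcal B_{j+1}. \tag{2}$$

*Channels.* Each coordinate of $u_k$ is a *channel*. A channel has an outgoing and an incoming level at both the start and the end of its pass. There are three types.

| Type | (out, in) at start | (out, in) at end | Shift $\Delta$ | Sign $\epsilon$ |
|---|---|---|---|---|
| I | $(\sigma,\sigma)$ | $(\sigma^-,\sigma^+)$ | $\delta$ | $+1$ |
| II | $(\sigma^-,\sigma^+)$ | $(\sigma,\sigma)$ | $\delta$ | $+1$ |
| III | $(\sigma^-,\sigma^+)$ | $(\sigma^-,\sigma^+)$ | $2\delta$ | $-1$ |

In each row, the incoming level at one end is the outgoing level at the other end plus $\Delta$. The 30 channels of pass $k$ are:

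- one of type I for each $\sigma\in\mathcal B_{k+3}$;
- four, of types I, II, III, III, for each $\sigma\in\mathcal B_{k+2}$;
- one of type II for each $\sigma\in\mathcal B_{k+1}$.

Let $\nu=30^3$, and let $\varrho\in(0,1)$ be a rational number to be fixed below. A channel of pass $k$ receives the diagonal entry $r=\varrho^{\nu\Delta/\ell_k}$. The exponent is a positive integer determined by $(\ell_k:\dots:\ell_{k+3})$.

Put $m(\sigma)=\varrho^{2\nu\sigma}$. The outgoing and incoming amplitudes of the channel are
$$o=m(\text{out}),\quad \iota=-\epsilon\,m(\text{in})\quad\text{at the start},$$
$$o'=-\epsilon\,m(\text{out}),\quad \iota'=m(\text{in})\quad\text{at the end}.$$
They satisfy $\iota'=r^{2\ell_k}o$ and $\iota=r^{2\ell_k}o'$. On this channel our candidate is
$$u(i)=r^{2i+1}o+r^{2(\ell_k-i)-1}o',\qquad 0\le i<\ell_k. \tag{3}$$
All levels used on pass $k$ are at least $e_k\ge5k$, so the candidate is square summable.

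*Stationarity along a pass.* Formula (3), extended to all integers $i$, solves
$$(1+r^4)u(i)=r^2\big(u(i-1)+u(i+1)\big).$$
Hence half the gradient of the first sum in (1), with $\kappa$ omitted, consists of one boundary term at each end of each pass. If $\ell_k=1$, the two terms add at the same site. At the start, $u(0)=ro+r^{-1}\iota$, and the boundary term is
$$\frac{ro+r^3\iota}{1-r^4}=\frac{u(0)}{1-r^4}-r^{-1}\iota. \tag{4}$$
The same formulas hold at the end, with $o'$, $\iota'$ and $u(\ell_k-1)$.

*An identity at each junction.* Fix $k\ge1$. From here on, $o$ and $\iota$ denote the vectors of amplitudes of the 60 channel ends that meet at junction $k$, and $r=\mathrm{diag}(r_{k-1},r_k)$.

At this junction, $\sigma^\pm$ occur only for $\sigma\in\mathcal B_{k+1}\cup\mathcal B_{k+2}$. By (2), all the levels present lie in $\mathcal B_k\cup\dots\cup\mathcal B_{k+3}$. Let $m\in\mathbb R^{20}$ list the values $m(\sigma)$ on these four blocks. Then
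$$o=M_{out}\,m,\qquad \iota=M_{in}\,m,$$
where the rows of $M_{out}$ and $M_{in}$ are signed unit vectors determined by $(\ell_{k-1}:\dots:\ell_{k+3})$.

Each channel end adds $\epsilon$ to the entry (out, in) of $-M_{out}^TM_{in}$. The contributions for a level $\sigma$ are as follows.

| Level | Ends of pass $k-1$ | Starts of pass $k$ | At $(\sigma,\sigma)$ | At $(\sigma^-,\sigma^+)$ |
|---|---|---|---|---|
| $\sigma\in\mathcal B_{k+3}$ | none | I | 1 | none |
| $\sigma\in\mathcal B_{k+2}$ | I | I, II, III, III | 1 | $1+1-2$ |
| $\sigma\in\mathcal B_{k+1}$ | I, II, III, III | II | 1 | $1-2+1$ |
| $\sigma\in\mathcal B_{k}$ | II | none | 1 | none |

Therefore
$$M_{out}^TM_{in}=-I. \tag{5}$$
Let $\Pi$ be the orthogonal projector onto $\ker M_{in}^T$, and put $R=M_{out}M_{out}^T+\Pi$. This matrix is rational. By (5), $RM_{in}=-M_{out}$, so $o=-R\iota$.

Also $R\succ0$. Indeed, if $x^TRx=0$, then $x=M_{in}x'$ for some $x'$, and $0=M_{out}^Tx=-x'$.

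*Choice of weights.* Only finitely many matrices $R$ arise, and they do not depend on $\varrho$. Fix $\varrho$ so that $\varrho^2I\prec R\prec\varrho^{-2}I$ for all of them. Since $r\preceq\varrho I$, we obtain $r^4\prec rRr\prec I$. Hence
$$\Theta_k=(I-rRr)^{-1}-(I-r^4)^{-1}\succ0.$$
The candidate has
$$\xi_k=ro+r^{-1}\iota=(I-rRr)\,r^{-1}\iota\ne0.$$
By (4), the terms that junction $k$ contributes to half the gradient sum to
$$(I-r^4)^{-1}\xi_k-r^{-1}\iota+\Theta_k\xi_k=0.$$
The remaining boundary term, at the start of pass 0, is cancelled by taking $\kappa=r_0o+r_0^3\iota$, with the amplitudes at that end.

The quadratic part of $E$ is bounded and coercive, so the candidate is the unique minimizer. The minimum is
$$\gamma=\kappa^TY_0\big(\kappa-u_0(0)\big).$$
This number is rational and involves only $\ell_0,\dots,\ell_3$, which all equal 1. It is positive because $\xi_1\ne0$. ∎

### B. Step 2: Routing the chain through the quadrant

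A *track* of shape $(\alpha,\beta,M)$ has sites $(j,c)\in(\mathbb Z/M)\times\mathbb N^2$, where $j$ is the *phase*. The successor of $(j,c)$ is $(j+1,\,c+(\alpha,-\beta))$. A *pass of length $\ell$* on the track is a chain
$$\big(j+i,\ (\alpha i,\ \beta(\ell-1-i))\big),\qquad 0\le i<\ell .$$
It cannot be extended within the quadrant. Its end on wall 1 is given the *address* $\beta\ell$, and its end on wall 2 the address $\alpha\ell$.

A *port* is a triple (track, phase, wall). Suppose some ports are matched in disjoint pairs, each pair lying on one wall. A *route* enters a pass at one end and leaves at the other. It then enters the pass that has the matched port and the same address. It stops on reaching an unmatched port.

**Proposition 3.** *From a Turing machine one can compute finitely many tracks, a matching, and an unmatched port on wall 1, such that the route entering at that port with address 1 is well defined and has these properties.*

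1. *It is finite if and only if the machine halts.*
2. *Its passes are distinct, and its addresses have the form $2^a3^b5^c$.*
3. *Its lengths form a regular sequence, after repeating the last length forever if the route is finite.*
4. *The track of pass $k$ determines, in a computable way, its direction of traversal and the ratios $(\ell_k:\dots:\ell_{k+3})$.*

*Proof.* A rule of a counter machine leads from a source state to a target state. It increments a counter, decrements one, does nothing, or requires a counter to be zero (Z) or positive (P). The machine is *deterministic and reversible* if any two rules with the same source, or with the same target, are the Z and P tests of one counter. Morita [14] showed that every Turing machine can be effectively simulated by such a machine with two counters.

We normalize this machine in two ways, both of which preserve determinism and reversibility.

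First, precede each decrement by a P test, using a new state.

Second, add a third counter. Redirect the rules entering the initial state to a new state, which leads back to the initial state through an increment and a P test of the third counter. Add a new start state, which loads the initial counter values by increments and enters the old initial state through a Z test of the third counter. The machine now starts with empty counters, in a state that no rule enters.

Counter values $(a,b,c)$ are encoded by the address $n=2^a3^b5^c$. Below, $\pi$ is the prime of the counter concerned. We use two devices, whose terminals lie on wall 1.

*Wires.* Each rule receives six tracks, matched end to end on alternating walls. The fifth has shape $(\pi,1,1)$ for an increment and $(1,\pi,1)$ for a decrement. All other tracks have shape $(1,1,1)$. The fifth track is traversed from wall 1 to wall 2, so the wire performs the required multiplication or division. The P tests make every division exact.

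*Switches.* Take three tracks $S,S_P,S_Z$ of shape $(1,1,\pi)$. On wall 2, match the port of $S$ with phase $-1$ to the port of $S_P$ with that phase. Match every other port of $S$ on wall 2 to the port of $S_Z$ with the same phase. The terminals are the three ports of phase 0 on wall 1.

A route entering $S$ with address $n$ reaches wall 2 with phase $n-1$. It therefore leaves at the terminal of $S_P$ if $\pi\mid n$, and at that of $S_Z$ otherwise. Traversed backwards, the switch merges these two cases.

At each state, attach a forward switch to the outgoing wires if their rules are tests. Attach a backward switch to the incoming wires if their rules are tests. Then match the remaining incoming terminal with the remaining outgoing terminal, if both exist. The terminal of the start state stays unmatched. The route from it follows the computation, which proves the first property and the claim about addresses.

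Each end of a pass is joined to at most one other end, and the first end is joined to none. Hence no pass is repeated.

Lengths change only between the fourth and fifth, or the fifth and sixth, passes of a wire. A pass that precedes a wire cannot see these changes within the next three passes. This gives the last two properties. ∎

### C. Step 3: Writing the cost as an $H_2$ norm

Propositions 2 and 3 assign matrices $r$ and $Y$ to each track, and a matrix $\Theta$ to each matched pair. For rational $X\succ0$, let $\widehat X$ be a rational, possibly rectangular, matrix with $\widehat X^T\widehat X=X/\gamma$. One is obtained from an $LDL^T$ factorization and the four squares theorem.

Each agent has a scalar disturbance $w$ and measures $y=w$. Its control consists of a vector $u_j\in\mathbb R^{30}$ for each track and phase, and a *slack* vector $s$ for each matched pair.

For each track and phase, the performance output contains
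$$\widehat Y\big(p_2^\beta u_j-r^2p_1^\alpha u_{j-1}\big). \tag{6}$$
For the track and phase of the initial port, we subtract $\widehat Y\kappa\,p_2^\beta w$ from (6).

For each matched pair, listed in the order of traversal, the performance output contains
$$
\begin{aligned}
&\widehat\Theta\,\mathrm{col}\{p_2^{\beta}u_j,\ p_2^{\beta'}u'_{j'}\}-p_1s&&\text{if the pair is on wall 1},\\
&\widehat\Theta\,\mathrm{col}\{p_1^{\alpha}u_j,\ p_1^{\alpha'}u'_{j'}\}-p_2s&&\text{if the pair is on wall 2}.
\end{aligned} \tag{7}
$$
Primes refer to the second port of the pair.

This plant is realized by local shift registers that store past values of $u$ and $w$. Thus $A$ is constant and nilpotent, $C=0$ and $V=1$.

On the torus, if the control terms of (6) vanish, then every $u_j$ is zero, because $r\prec I$ and the phases are cyclic. If (7) also vanishes, then every $s$ is zero. So $\mathbf G_{12}$ has full column rank, and Assumption 1 holds.

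## IV. Derivation of Main Result

### A. Optimal Controller Characterization

Let $q=\mathrm{vec}\,\mathbf Q$ and $\mathbf T=\mathbf G_{21}^T\otimes\mathbf G_{12}$. Put $\Omega=\mathbf T^*\mathbf T$ and $f=-\mathbf T^*\mathrm{vec}\,\mathbf G_{11}$. By Assumption 1, $\Omega$ and $f$ are analytic near $\mathbb T^{d+1}$, and $\Omega\succ0$ on $\mathbb T^{d+1}$. The unique minimizer among square summable $q$ supported in $\Sigma$ satisfies
$$P_\Sigma(\Omega q_{opt}-f)=0,\qquad J-J_{opt}=\langle\Omega(q-q_{opt}),\,q-q_{opt}\rangle. \tag{8}$$

**Lemma 1.** *The coefficients of $q_{opt}$ decay exponentially in $|v|+t$. In particular, $\mathbf K_{opt}$ is stabilizing.*

*Proof.* This is the Combes–Thomas argument [5]. Choose $h>0$ with $\|I-h\Omega\|<1$ on the torus. Then
$$q_{opt}=\sum_{k\ge0}\big[P_\Sigma(I-h\Omega)\big]^k\,hP_\Sigma f .$$
For small $\eta\in\mathbb R^{d+1}$, the strict bound persists on the torus with radii $e^{\eta_i}$. The series therefore converges in the $\ell^2$ space with weight $e^{\eta\cdot(v,t)}$, on which $P_\Sigma$ is also a contraction. Taking all sign patterns of $\eta$ gives the claim. ∎

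### B. Proof of Undecidability

*Proof of Theorem 1.* Use the plant of Section III, for which $\mathbf K=\mathbf Q$. The cost splits over the cosets of $\mathbb Zg_1+\mathbb Zg_2$, and the disturbance term lies in the zero coset. By Proposition 1, the optimal impulse response is therefore indexed by $c\in\mathbb N^2$.

Consider a row (7) on wall $i$. Each slack coefficient occurs in exactly one coefficient of that row, and at the optimum it cancels that coefficient. This removes all coefficients with $c_i\ge1$. What remains is one term $|\xi|_\Theta^2/\gamma$ for each address, where $\xi$ stacks the unknowns at the two matched ports.

The rows (6) couple successive sites of a track. On each pass they give the inner sum of (1), divided by $\gamma$. Apart from $\kappa$, that sum is unchanged when the direction of the pass is reversed.

It follows that the sites of the route interact with no other sites. All other unknowns appear in a homogeneous positive definite form, so they vanish at the optimum.

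*The machine halts.* The cost on the route is $E/\gamma$ with every term after the last pass deleted. Evaluate it at the minimizer of Proposition 2, restricted to the route. A strictly positive junction term has been deleted, so $J_{opt}<1$. The route is finite, so $\mathbf K_{opt}$ has finite support.

*The machine does not halt.* The cost on the route is $E/\gamma$, so $J_{opt}=1$.

The route alternates between the walls and never repeats a pass. Hence some matched pair on wall 1 is used with infinitely many addresses. Since $\xi_k\ne0$ and $\Theta_k\succ0$, some scalar entry of its row (7) in closed loop has the form
$$\sum_n a_n\,(z^{v_2}\lambda^{\tau_2})^n, \tag{9}$$
where $a_n\neq0$ for infinitely many $n$, all of the form $2^a3^b5^c$. These integers have density zero. So for every $z$, the series (9) has infinitely many nonzero coefficients and arbitrarily long gaps. It satisfies no linear recurrence and is irrational in $\lambda$. The plant is polynomial in $\lambda$, so $\mathbf K_{opt}(z,\cdot)$ is irrational.

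*The variant.* At each unmatched port where a route can stop, add the row (7) with the second port's unknowns replaced by zero. Use the matrix $\Theta$ for constant lengths. An infinite route meets none of these rows. For a finite route, the cost is now $E/\gamma$ under the constraint that all passes after the last one vanish. The unique minimizer of $E$ violates this constraint, so $J_{opt}>1$. ∎

### C. Networks of Bounded Latency

*Proof of Theorem 2.* The spatial projection $\Lambda$ of $\Sigma$ is a group, and
$$\Lambda\times\{t\ge\bar\tau\}\subset\Sigma\subset\Lambda\times\mathbb N .$$
Let $\mathcal E=P_{\Lambda\times\mathbb Z}$. This operator averages over translations of $z$ by the annihilator of $\Lambda$. Hence $\mathcal E\Omega\succ0$, and $\mathcal E$ commutes with multiplication by functions supported in $\Lambda\times\mathbb Z$.

One such function is $\chi=\det(I-\lambda A)$. Both $|\chi|^4\Omega$ and $|\chi|^4f$ are Laurent polynomials. So for each $z$, the functions $(\mathcal E\Omega)^{-1}$ and $\mathcal Ef$ are rational in $\lambda$, with computable degree bounds independent of $z$.

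By (8), $h=(\mathcal E\Omega)q_{opt}-\mathcal Ef$ has no coefficients with $t\ge\bar\tau$. Thus $h(z,\cdot)$ is analytic for $|\lambda|>1$, with a pole of order at most $\bar\tau$ at infinity. The identity
$$q_{opt}=(\mathcal E\Omega)^{-1}(\mathcal Ef+h)$$
continues $q_{opt}(z,\cdot)$ meromorphically from the closed disc to the whole sphere. It is therefore rational, with a computable bound on its number of poles. The same holds for $\mathbf K_{opt}=\mathbf Q_{opt}(I+\mathbf G_{22}\mathbf Q_{opt})^{-1}$.

Now let $d=1$. If $\Lambda=\{0\}$, then $\mathbf Q$ and $A$ are independent of $z$, and the cost is a finite sum of ordinary squared $H_2$ norms. It suffices to minimize over stable realizations of the order just bounded. These norms are expressed by Lyapunov equations, so quantifier elimination decides the comparison.

If $\Lambda\ne\{0\}$, arbitrarily distant agents on both sides are reached within time $\bar\tau$. There must then be zero delay links in both directions, so $(\pm M,0)\in\Sigma$ for some $M\ge1$. Hence the feasible parameters are
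$$\mathbf Q=\sum_j z^j\lambda^{t_j}\mathbf Q_j(z^M,\lambda),$$
where $j$ runs over the reachable residues modulo $M$, $t_j$ is the least delay for residue $j$, and the $\mathbf Q_j$ are arbitrary causal systems.

The problem now separates over the values of $z^M$, and each separate optimum has computably bounded order. Quantifier elimination gives its cost as a bounded semialgebraic function on the circle, defined over $\mathbb Q$. Consequently $2\pi J_{opt}$ is an explicit finite sum of *1-periods*, that is, integrals of continuous algebraic functions of one variable, with all data algebraic.

The number $\pi$ is also a 1-period. Sertöz, Ouaknine and Worrell [17] give an algorithm that finds all linear relations with algebraic coefficients among finitely many given 1-periods. It decides whether $J_{opt}$ equals a given rational number. If they differ, numerical integration decides which is larger. ∎

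### D. Order of Nearly Optimal Controllers

For $\varphi=\sum_{t\ge0}\varphi_t\lambda^t$, let $\mathcal H_k(\varphi)$ be the Hankel matrix $(\varphi_{t+j})_{t\ge1,\,0\le j\le k}$. For scalar or matrix valued $\varphi$, its rank is at most the McMillan degree of $\varphi$, and
$$\|\mathcal H_k(\varphi)\|_F^2\le(k+1)\|\varphi\|^2. \tag{10}$$
The next lemma, proved in Appendix B, follows Gonchar's idea [9] that very fast rational approximation forces a function to be single valued.

**Lemma 2.** *Let the scalar function $\varphi$ be analytic near the closed unit disc. Suppose its analytic continuations along two paths give different germs at a common endpoint. Then there is a $c>0$ such that $\mathcal H_k(\varphi)^*\mathcal H_k(\varphi)\succeq c^{k+1}I$ for all $k\ge0$.*

*Proof of Theorem 3.* Truncate $\mathbf Q_{opt}$ to $|v|,t\le T$. By (8) and Lemma 1, the excess cost decays exponentially in $T$. The corresponding controller has order $O(T)$. This proves the upper bound.

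For the lower bound, take $y=w$ and
$$\zeta=\mathrm{col}\{u-w,\ (1-p_1)u,\ (1-p_2)u\}. \tag{11}$$
On the triangular network this is a platoon: $u$ is a position, and the entries are tracking error, spacing error and speed.

Here $f=1$ and $\Omega=5-p_1-p_1^{-1}-p_2-p_2^{-1}\ge1$. As before, $\mathbf K_{opt}=\Phi(p_1,p_2)$ for a power series $\Phi$, which is symmetric by uniqueness. With $\Psi(p)=\Phi(0,p)$, equation (8) becomes a kernel equation of the kind studied in [7]:
$$\Omega\,\Phi=1-p_1^{-1}\Psi(p_2)-p_2^{-1}\Psi(p_1). \tag{12}$$

Let $S$ be the shift on $\ell^2(\mathbb N)$ and $X=S+S^*$. The compression of $\Omega$ to the quadrant is $5-X\otimes I-I\otimes X$. The spectral measure $\mu$ of $X$ at the first basis vector is the semicircle law on $[-2,2]$.

Define $\omega(x)>1$ by $\omega+\omega^{-1}=5-x$. Then $(5-x-X)^{-1}$ maps the first basis vector to $(\omega^{-n-1})_{n\ge0}$. Hence
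$$\Psi(p)=\int\frac{d\mu(x)}{\omega(x)-p}.$$
This is the Cauchy transform of a measure on an interval $\mathcal I\subset(1,\infty)$, whose density is positive and analytic in the interior. So $\Psi$ continues across $\mathcal I$ from either side, and the two continuations differ.

Fix $z$ and let $\varphi_z=\mathbf K_{opt}(z,\cdot)$. By (12), $\varphi_z$ is meromorphic off the finitely many radial segments on which $p_1\in\mathcal I$ or $p_2\in\mathcal I$. The two families of segments are disjoint unless $z^{\tau_2v_1-\tau_1v_2}=1$. This condition defines a null set, because $g_1,g_2$ are independent. For any other $z$, the function $\varphi_z$ has two different continuations across a segment of the second family, so Lemma 2 applies.

The best constant in Lemma 2 is a measurable function of $z$. Thus a single $c>0$ works on a set $\mathcal Z$ of measure at least $3/4$. If $\mathbf K$ has order at most $k$, then $\mathcal H_k(\mathbf K(z,\cdot))$ has a unit null vector. For $z\in\mathcal Z$, (10) gives
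$$\|\varphi_z-\mathbf K(z,\cdot)\|^2\ge\frac{c^{k+1}}{k+1}.$$
Integrating and using (8), we obtain $J-J_{opt}\ge\frac34(c/2)^{k+1}$. ∎

### E. Finite Strings

*Proof of Corollary 1.* Use the triangular network, so that $p_1=z$ and $p_2=\lambda$. Start from the plant of Section III or from (11). Keep the controls and disturbances of agents $1,\dots,N$, together with every performance output that they affect. Substitute $\lambda=(1-s)/(1+s)$, where $s$ is now the Laplace variable, and multiply $\mathbf G_{11}$ by $1/(1+s)$.

The result is a homogeneous string. Its matrix $A$ is Hurwitz, $\mathbf G_{21}=I$, and $\mathbf G_{12}$ has full column rank on the imaginary axis and at infinity. So Assumption 1 of [20] holds.

Stabilizing controllers of finite cost have the form $\tilde{\mathbf Q}(\lambda)/(1+s)$, and their cost is half the discrete time cost of $\tilde{\mathbf Q}$. Their McMillan degree lies between $\deg\tilde{\mathbf Q}$ and $\deg\tilde{\mathbf Q}+N$.

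The problem separates by columns, which gives
$$2J_N=\sum_{L=0}^{N-1}J^{(L)}.$$
Here $J^{(L)}$ is the minimum of Problem 1 under the added constraint $c_1\le L$. By (8) and Lemma 1, $J^{(L)}$ decreases to $J_{opt}$, and the minimizers converge exponentially. Hence $J_N<N/2$ for some $N$ if and only if $J_{opt}<1$. This proves the first claim.

For the second claim, use (11). Place the truncated solution in the columns with $L\ge T$, and zero in the others. This gives order at most $N(T+1)$ and excess cost $O(Ne^{-bT}+T)$ for some $b>0$, which proves the upper bound.

For the lower bound, let $\mathbf C_N$ be the $N\times N$ circulant system whose eigenvalues are the $\varphi_z$ with $z^N=1$. Exponential convergence of the columns gives $\|\mathbf C_N-\tilde{\mathbf Q}_{opt}\|=O(1)$.

Fix $k$. By continuity in $z$, for large $N$ we have $\mathcal H_k(\varphi_z)^*\mathcal H_k(\varphi_z)\succeq\frac12c^{k+1}I$ for at least two thirds of these roots of unity. So $\mathcal H_k(\mathbf C_N)$ has at least $\frac23(k+1)N$ singular values whose square is at least $\frac12c^{k+1}$.

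If $\deg\tilde{\mathbf Q}\le\frac13(k+1)N$, the Eckart–Young theorem and (10) give
$$\|\mathbf C_N-\tilde{\mathbf Q}\|^2\ge Nc^{k+1}/6 .$$
Since $\Omega\ge1$, the excess cost is at least $Nc^{k+1}/24$ for large $N$. Choosing $k$ to be a small multiple of $\log(1/\varepsilon)$ completes the proof. ∎

## V. Conclusion and Future Work

Quadratic invariance makes the LQG problem on a lattice convex, but it does not make it exactly solvable. Unless the network has bounded latency, no algorithm determines whether a given cost is achievable, or whether the optimum has a finite realization. In particular, the triangular solution of [20] has no counterpart for infinite strings from which these questions could be answered. Approximation is efficient, and logarithmic order per agent is the best general guarantee.

Two questions remain open. The agents in Theorem 1 have many control inputs, and we do not know whether one input suffices. For bounded latency in dimension $d\ge2$, the optimal cost can involve higher dimensional periods, and our decidability proof does not apply.

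## Appendix

### A. Proof of Proposition 1

Let $\mathcal C$ be the real cone generated by the links, and let $\mathcal L=\mathcal C\cap(-\mathcal C)$. Since delays are nonnegative, $\mathcal L\subset\{t=0\}$. The quotient $\mathcal C/\mathcal L$ is a nonzero pointed polyhedral cone.

Suppose first that it has dimension one. The face $\mathcal L$ is generated by the links that it contains. For each such link $g$, the vector $-g$ is a nonnegative rational combination of these links. So $-kg\in\Sigma$ for some $k\ge1$, and $-g=(k-1)g-kg\in\Sigma$. These links therefore generate a group $\Lambda_0\times\{0\}\subset\Sigma$ that spans $\mathcal L$.

The quotient is spanned by the image of $(0,1)$, so every link $(v,\tau)$ has $(v,0)\in\mathcal L$. Hence $\Lambda_0$ has finite index in the group $\Lambda$ generated by all the displacements $v$. Every element of the finite group $\Lambda/\Lambda_0$ is a sum of displacements. It follows that $\Lambda\times\{\bar\tau\}\subset\Sigma$ for some $\bar\tau$. The network then has bounded latency, contrary to the hypothesis.

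So $\mathcal C/\mathcal L$ has dimension at least two. The coordinate $t$ is positive on some extreme ray, and this ray lies in a two dimensional face. Choose a link $g_2$ on that ray and a link $g_1$ on the other extreme ray of the face.

If $c_1g_1+c_2g_2\in\Sigma$, its image lies in the cone and in the span of the face. It therefore lies in the face, which gives $c_1,c_2\ge0$. The reverse inclusion is immediate. ∎

### B. Proof of Lemma 2

Let $a\in\mathbb C^{k+1}$ be a unit vector. Put $\hat a(\lambda)=\sum_ja_j\lambda^{-j}$ and
$$h(\lambda)=\sum_{t\ge1}(\mathcal H_k(\varphi)a)_t\,\lambda^t .$$
Then $h=\hat a\varphi-b$, where $b$ is a polynomial of degree at most $k$ in $1/\lambda$, with coefficients bounded by $\|\varphi\|$.

We may assume that both paths start at $1/2$ and avoid $0$. Cover them by finite chains of discs that end in a common disc $\mathcal D$. Choose $\mathcal D$ so that the two continuations satisfy $|\varphi^+-\varphi^-|\ge c_1>0$ on it. All constants below are independent of $k$ and $a$.

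The formula $h=\hat a\varphi-b$ continues $h$ along both chains, with $|h|\le C_1^{k+1}$ on slightly larger discs. On $|\lambda|\le3/4$ we have $|h|\le2\|h\|$. Repeated use of the three circles theorem gives a $\theta\in(0,1)$ such that
$$|h^\pm|\le C_2^{k+1}\|h\|^\theta\quad\text{on }\mathcal D .$$

On the other hand, $h^+-h^-=\hat a\,(\varphi^+-\varphi^-)$. Cauchy's estimates on a disc in the variable $1/\lambda$ bound the coefficients of $\hat a$ by $C_3^{k+1}\sup_{\mathcal D}|\hat a|$. Since $a$ is a unit vector, $\sup_{\mathcal D}|\hat a|\ge c_2^{k+1}$. Combining the two estimates gives
$$c_1c_2^{k+1}\le2C_2^{k+1}\|h\|^\theta .$$
Hence $\|\mathcal H_k(\varphi)a\|^2=\|h\|^2\ge c^{k+1}$ for some $c>0$. ∎
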